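\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\cO{\mathcal O}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\Db{\mathrm D^b}
\def\KKK{\mathrm{K3}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Or}{O}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\title{On Fourier--Mukai partners of Enriques manifolds}
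\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the derived Torelli theorem for Enriques surfaces fails for Enriques manifolds, even up to birational equivalence. For each odd $n\geq3$, we construct $528$ derived equivalent Enriques manifolds of dimension $2n$, no two of which are birational. We then prove that a birational version of the theorem does hold, among Enriques manifolds of $\KKK^{[n]}$-type, for the quotients of Hilbert schemes found by Oguiso and Schr\"oer.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two smooth complex projective varieties are Fourier--Mukai partners if their bounded derived categories of coherent sheaves are equivalent. A K3 surface can have many partners. This freedom is lost on passing to the quotient by a free involution: Bridgeland and Maciocia proved that the only partner of an Enriques surface is the surface itself \cite[Proposition 6.1]{BM01}.

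The same comparison between a quotient and its cover makes sense in higher dimension, with hyper-K\"ahler manifolds in the role of K3 surfaces.

\begin{defin}[\cite{OS}]
An \emph{Enriques manifold} of \emph{index} $d\geq2$ is the quotient $T$ of a compact hyper-K\"ahler manifold $X$ by a free holomorphic action of a group of order $d$. We say that $T$ is of \emph{$\KKK^{[n]}$-type} if $X$ is.
\end{defin}

Such a manifold is projective and its canonical bundle has order $d$, so that $X\to T$ is the canonical cover. For $d=2$, the covering involution changes the sign of the symplectic form \cite[Section 2]{OS}. In dimension greater than two one has to allow for flops, and the natural question is whether derived equivalent Enriques manifolds are \emph{birational}.

\subsection{Known results}
The question lies between the following three groups of results.

\begin{enumerate}[label=\rm(\alph*)]
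\item The theorem of Bridgeland and Maciocia was extended to positive characteristic, apart from small primes, in \cite{HLT}, and to the Kuznetsov component of a general Enriques surface in \cite{LNSZ}.
\item Hyper-K\"ahler manifolds can have non-birational partners. Addington, Donovan and Meachan \cite{ADM} obtained examples of $\KKK^{[n]}$-type from the autoduality of compactified Jacobians proved by Arinkin \cite{Ari}.
\item For Enriques manifolds of any dimension, Leijnse proved that a derived equivalence forces the rational cohomology groups to be isomorphic as Hodge structures \cite[Theorem 8.2]{Lei}.
\end{enumerate}
To our knowledge, the question itself has remained open in every dimension greater than two.

\subsection{Main results}
Our first result answers it in the negative.

\begin{thm*}[Theorems \ref{thm:main} and \ref{thm:six}]
Let $n\geq3$ be odd. There exist $528$ Enriques manifolds of $\KKK^{[n]}$-type and index $2$ which are derived equivalent and pairwise non-birational.

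For $n=3$, any Enriques manifold of $\KKK^{[3]}$-type derived equivalent to them is birational to one of them.
\end{thm*}

The examples have eleven moduli. They are built in Section \ref{sec:constr} from a K3 surface with a \emph{symplectic} involution $\tau$ and a $\tau$-equivariant $\mu_2$-gerbe. Composing $\tau$ with duality gives an involution on two twisted compactified Jacobians, of degrees $0$ and $n-1$. A suitable choice of the local invariants of the gerbe at the fixed points of $\tau$ makes both involutions free.

Involutions of this shape, with $\tau$ antisymplectic, are used to define relative Prym varieties in \cite{MT,ASF}. The equivalence of Section \ref{sec:equiv} is a twisted and equivariant form of the equivalence between the Picard varieties of degrees $0$ and $g-1$ of curves of genus $g$, which appears in \cite{ADM,AAFH}. We make no claim that the deformation type of our manifolds is new; the classification of Enriques manifolds of $\KKK^{[n]}$-type is the subject of \cite{Class}, which we do not use.

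The second result concerns the classical examples. Let $i$ be a free involution of a K3 surface $S_0$. For odd $n$, the quotient $S_0^{[n]}/\langle i^{[n]}\rangle$ is an Enriques manifold \cite[Proposition 4.1]{OS}. We call these quotients and their deformations \emph{Oguiso--Schr\"oer manifolds}.

\begin{thm*}[Theorem \ref{thm:OS}]
Let $n\geq 3$ be odd. An Enriques manifold of $\KKK^{[n]}$-type which is derived equivalent to an Oguiso--Schr\"oer manifold $T$ is birational to $T$.
\end{thm*}

This theorem and the upper bound for $n=3$ rest on the work of Taelman \cite{Tae} and Beckmann \cite{Bec}. Neither statement addresses partners of other deformation types.

\section{Lattices and derived equivalences}

\subsection{Lattices and the Torelli theorem}
We write $U$ for the hyperbolic plane, $E$ for $E_8(-1)$, and $A_M=M^*/M$ for the discriminant form of an even lattice $M$. We need the following case of a theorem of Nikulin.

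\begin{lem}[{\cite[Theorem 1.14.2]{Nik}}]\label{lem:Nik}
Let $M$ be an even lattice of rank at least $3$ having $U(2)$ as an orthogonal summand, and assume that the odd part of $A_M$ is cyclic. If $M'$ is an even lattice of the same signature, every isometry $A_M\to A_{M'}$ is induced by an isometry $M\to M'$.
\end{lem}

We use Verbitsky's Torelli theorem in the form given by Markman.

\begin{thm}\label{thm:Torelli}
Let $X$ and $X'$ be projective manifolds of $\KKK^{[n]}$-type.
\begin{enumerate}[label=\rm(\roman*)]
\item A birational self-map of $X$ acting trivially on $H^2(X,\Z)$ is the identity \cite[Proposition 10]{Bea}, \cite[Theorem 2.1]{HT}.
\item Let $\psi_0,\psi\colon H^2(X,\Z)\to H^2(X',\Z)$ be isometries, with $\psi_0$ a parallel transport operator. Then one of $\pm\psi$ is a parallel transport operator if and only if $\psi_0^{-1}\psi$ acts as $\pm\Id$ on the discriminant group $\Z/(2n-2)\Z$ \cite[Section 9.1]{Mar}.
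\item A parallel transport operator which is a Hodge isometry can be written as $w\circ f_*$, where $f\colon X\dashrightarrow X'$ is birational and $w$ lies in the group generated by the reflections in the prime exceptional divisors of $X'$. The isometries $w$ and $f_*$ are unique \cite[Theorem 1.6]{Mar}.
\end{enumerate}
\end{thm}

\subsection{Canonical covers}
Derived equivalences can be moved between an Enriques manifold and its cover.

\begin{thm}[{\cite[Theorem 4.5]{BM17}}]\label{thm:cover}
Let $T=X/\langle g\rangle$ and $T'=X'/\langle g'\rangle$ be Enriques manifolds of index $2$. They are derived equivalent if and only if there is an equivalence $\Phi\colon\Db(X)\to\Db(X')$ with $\Phi\circ g^*\simeq g'^*\circ\Phi$.
\end{thm}

Let $X$ be projective of $\KKK^{[n]}$-type, with $n\geq3$ odd. Consider
\[
\widetilde H(X,\Q)\coloneqq\Q\alpha\oplus H^2(X,\Q)\oplus\Q\beta ,
\]
where $\alpha,\beta$ are isotropic classes of type $(1,1)$, orthogonal to $H^2(X,\Q)$, with $\alpha\cdot\beta=-1$. Automorphisms of $X$ act on this space, fixing $\alpha$ and $\beta$. A class $\lambda\in H^2(X,\Q)$ defines the isometry
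\[
B_\lambda(r\alpha+x+s\beta)=r\alpha+(x+r\lambda)+\Bigl(s+\lambda\cdot x+\tfrac r2\lambda^2\Bigr)\beta .
\]
Choose $\delta\in H^2(X,\Z)$ of square $2-2n$ and divisibility $2n-2$. Beckmann's lattice
\begin{equation}\label{eq:Lambda}
\begin{aligned}
\Lambda_X&\coloneqq B_{\delta/2}\bigl(\Z\alpha\oplus H^2(X,\Z)\oplus\Z\beta\bigr)\\
&=\Z\Bigl(\alpha+\tfrac12\delta+\tfrac{1-n}4\beta\Bigr)+H^2(X,\Z)+\Z\beta
\end{aligned}
\end{equation}
does not depend on $\delta$. By \cite[Section 4]{Tae}, an equivalence $\Db(X)\to\Db(X')$ between two such manifolds induces a Hodge isometry $\widetilde H(X,\Q)\to\widetilde H(X',\Q)$. This assignment respects composition and, as $n$ is odd, gives back the above action of automorphisms. By \cite[Section 8]{Bec}, the isometry maps $\Lambda_X$ onto $\Lambda_{X'}$.

\begin{prop}\label{prop:Lambda}
Let $n\geq3$ be odd, and let $T$ and $T'$ be derived equivalent Enriques manifolds of $\KKK^{[n]}$-type, with $T=X/\langle g\rangle$ of index $2$. Then $T'=X'/\langle g'\rangle$ has index $2$, and there is a Hodge isometry $\Lambda_X\to\Lambda_{X'}$ intertwining $g$ and $g'$.
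\end{prop}
\begin{proof}
The order of the canonical bundle is a derived invariant \cite[Proposition 4.1]{Huy}. Now apply the preceding discussion to the equivalence of Theorem \ref{thm:cover}.
\end{proof}

\section{Enriques manifolds from twisted Jacobians}\label{sec:constr}

For the rest of the paper, $n\geq3$ is odd. Write the K3 lattice as
\[
K=U_1\oplus U_2\oplus U_3\oplus E\oplus E,
\]
where $U_j\simeq U$ has standard basis $e_j,f_j$. Let $E^\pm=\{(x,\pm x)\}\subset E\oplus E$, so that $E^\pm\simeq E(2)$, and set
\begin{gather*}
h\coloneqq e_1+(n-1)f_1,\qquad \delta\coloneqq e_1-(n-1)f_1,\qquad m\coloneqq e_2,\\
R\coloneqq\Z\delta\oplus U_2\oplus U_3\oplus E^+ .
\end{gather*}
The lattice $R$ has signature $(2,11)$, and $R^\perp=\Z h\oplus E^-$. A \emph{general period} is a vector $\omega\in R\otimes\C$ with $\omega^2=0$ and $\omega\cdot\overline\omega>0$ which is orthogonal to no non-zero vector of $R$.

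Fix a general period $\omega$ and a marked K3 surface $S$ with this period. Then $\NS(S)=\Z h\oplus E^-$. All squares in this lattice are divisible by $4$, so $S$ contains no $(-2)$-curve. After changing the sign of the marking if necessary, $h$ is ample. By the Torelli theorem, the exchange of the two copies of $E$ is induced by a symplectic involution $\tau$ of $S$. It has eight fixed points, at which its differential is $-\Id$; see \cite{vGS} for these surfaces.

The curves in $B\coloneqq|h|\simeq\P^n$ have arithmetic genus $n$. They are all integral, because $h\cdot D$ is a multiple of $h^2$ for every divisor $D$.

\subsection{An equivariant gerbe}
Let $G\coloneqq\langle\tau\rangle$. Since $H^1(S,\Z)=0$ and $H^3(G,\Z)=0$, the Cartan--Leray spectral sequence
\[
H^p(G,H^q(S,\Z))\Longrightarrow H^{p+q}_G(S,\Z)
\]
shows that $H^2_G(S,\Z)\to H^2(S,\Z)^G$ is onto. Thus an invariant class $u$ is the first Chern class of a smooth $G$-equivariant line bundle $\tilde u$. Let $\Sigma(\tilde u)$ be the set of fixed points at which $\tau$ acts on the fibre by $-1$. Tensor product corresponds to symmetric difference of these sets.

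\begin{lem}\label{lem:weights}
For any lifts $\tilde h$ and $\tilde m$, the sets $\Sigma(\tilde h)$ and $\Sigma(\tilde m)$ have four elements each, and two in common.
\end{lem}
\begin{proof}
The index of the Dolbeault operator twisted by $\tilde u$ is a virtual representation of $G$ of dimension $2+u^2/2$. By the fixed point formula \cite{AS}, the trace of $\tau$ on it is $(8-2|\Sigma(\tilde u)|)/4$. These are integers of the same parity. Hence $|\Sigma(\tilde u)|$ is even and
\begin{equation}\label{eq:parity}
|\Sigma(\tilde u)|\equiv u^2\pmod4 .
\end{equation}

Assume that $u^2\equiv0\pmod 4$ and that $u\cdot u'=1$ for an invariant class $u'$. If $\Sigma(\tilde u)$ had $0$ or $8$ elements, we would have $|\Sigma(\tilde u\otimes\tilde u')|\equiv|\Sigma(\tilde u')|\pmod 4$. This contradicts \eqref{eq:parity}, since $(u+u')^2\equiv u'^2+2\pmod4$. Therefore $|\Sigma(\tilde u)|=4$.

This applies to the pairs $(u,u')=(h,f_1)$, $(m,f_2)$ and $(h+m,f_1)$. So the two sets and their symmetric difference all have four elements.
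\end{proof}

Fix a lift $\tilde m$. Its reduction $b\in H^2_G(S,\mu_2)$ defines a $\mu_2$-gerbe on $[S/G]$; let $\mathscr S\to S$ be its pull-back. A \emph{twisted sheaf} is a coherent sheaf on $\mathscr S$ on which $\mu_2$ acts by the non-trivial character. Duals of twisted sheaves are twisted, and the tensor product of two twisted sheaves is a sheaf on $S$. The functor $\tau^*$ acts on twisted sheaves, and comes with a natural isomorphism $c\colon\tau^*\tau^*\to\Id$.

At a fixed point $x$, the class $b$ gives an extension of $G$ by $\mu_2$. Let $b_x\in\{\pm1\}$ be the square of a lift of $\tau$ to this extension. Then $b_x=-1$ exactly when $x\in\Sigma(\tilde m)$. Over a small invariant ball around $x$, the gerbe on $[S/G]$ is the quotient of the ball by this extension. We can therefore identify twisted sheaves on the ball with ordinary ones in such a way that $\tau^*$ is the usual pull-back and \emph{$c$ is $b_x$ times the usual isomorphism}.

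\subsection{Two moduli spaces}
Let $C\in|h|$. As $C$ is irreducible and $m\cdot h=0$, the class $b$ vanishes in $H^2(C,\mu_2)=\Z/2\Z$. Hence there is a twisted line bundle $\cN$ on $C$ with trivial square. The \emph{degree} of a twisted torsion free sheaf $\cL$ of rank one on $C$ is $\chi(\cL\otimes\cN)-\chi(\cO_C)$; it does not depend on $\cN$.

\begin{defin}
We denote by $X=X(\omega)$ and $Y=Y(\omega)$ the moduli spaces of twisted torsion free sheaves of rank one on curves in $|h|$, of degrees $0$ and $n-1$ respectively.
\end{defin}

These are compactified twisted Picard varieties, as in \cite{HM}. Let $\cC\to B$ be the universal curve and $\overline J^d\to B$ its untwisted compactified Jacobian of degree $d$. By proper base change, $\cN$ exists in families \'etale locally on $B$. Tensoring with it identifies $X$ with $\overline J^0$ and $Y$ with $\overline J^{n-1}$, \'etale locally on $B$.

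To describe the cohomology of $X$ and $Y$, give $H^*(S,\Q)=H^*(\mathscr S,\Q)$ the Mukai pairing $(r,x,s)^2=x^2-2rs$ and the weight two Hodge structure with period $\omega$. Mukai vectors of twisted sheaves lie in the lattice
\[
\widetilde K\coloneqq e^{-m/2}\cdot H^*(S,\Z).
\]
Multiplication by $e^{m/2}$ identifies it with the twisted Mukai lattice of \cite{HS}. The sheaves parametrised by $X$ and $Y$ have the primitive Mukai vectors
\[
v_X=(0,h,1-n),\qquad v_Y=(0,h,0),
\]
both of square $2n-2$. Since the curves in $|h|$ are integral, these sheaves are stable, and they are the only semistable sheaves with these Mukai vectors.

By Yoshioka's theorem \cite[Theorems 3.16 and 3.19]{Yos} (see also \cite[Sections 2 and 3]{BaM}), $X$ and $Y$ are projective hyper-K\"ahler manifolds of $\KKK^{[n]}$-type, and the Mukai homomorphisms $\theta$ are Hodge isometries
\begin{equation}\label{eq:theta}
v_X^\perp\simeq H^2(X,\Z),\qquad v_Y^\perp\simeq H^2(Y,\Z),
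\end{equation}
the orthogonal complements being taken in $\widetilde K$. Moreover, two such moduli spaces are birational if a Hodge isometry between their twisted Mukai lattices matches their Mukai vectors \cite[Corollary 9.9]{Mar}, \cite[Section 3]{BaM}.

\subsection{Free involutions}
On Gorenstein curves, the duality $\cL\mapsto\cL^\vee\coloneqq\mathcal Hom(\cL,\cO_C)$ is an involution on torsion free sheaves of rank one. It changes the sign of the degree and commutes with base change in flat families. We obtain regular involutions
\[
g_X(\cL)\coloneqq\tau^*\cL^\vee,\qquad g_Y(\cM)\coloneqq\tau^*(\cM^\vee\otimes\omega_C)
\]
of $X$ and $Y$, both covering the action of $\tau$ on $B$. Their fixed points are controlled by a local parity statement.

\begin{lem}\label{lem:local}
Let $(C,x)\subset(\C^2,0)$ be a reduced curve germ of odd multiplicity, invariant under $\tau=-\Id$. Let $I$ be a fractional ideal of $\cO\coloneqq\cO_{C,x}$, and let $k$ be a unit of the total ring of fractions such that
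\[
(\cO:I)=k\,\tau(I),\qquad \tau(k)=\eta k
\]
for a constant $\eta$. Then $\eta=1$.
\end{lem}
\begin{proof}
Let $\ord(k)$ be the sum of the orders of $k$ along the branches of $C$, and set $[I]\coloneqq\dim I/(I\cap\cO)-\dim\cO/(I\cap\cO)$. We have $[k\,\tau(I)]=[I]-\ord(k)$. Since $\cO$ is Gorenstein, we also have $[(\cO:I)]=-[I]$. Thus $\ord(k)=2[I]$ is even.

An invariant unit of the total ring of fractions has even order. Indeed, two branches exchanged by $\tau$ contribute equally, and on an invariant branch $\tau$ changes the sign of a suitable uniformiser.

Clearly $\eta=\pm1$. A general linear function $z$ satisfies $\tau(z)=-z$, and its order is the multiplicity of $C$, which is odd. If $\eta$ were $-1$, then $k/z$ would be invariant of odd order.
\end{proof}

\begin{prop}\label{prop:free}
The involutions $g_X$ and $g_Y$ have no fixed points. In particular, $X/\langle g_X\rangle$ and $Y/\langle g_Y\rangle$ are Enriques manifolds of index $2$.
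\end{prop}
\begin{proof}
Suppose that $\cL$ is a fixed point of either involution. Its support $C$ is $\tau$-invariant, so it is defined by an eigensection of $\cO_S(h)$, for a linearisation $\tilde h$. Hence, for $Q$ equal to $\Sigma(\tilde h)$ or to its complement in the fixed locus, $C$ has an odd local equation $F$ at each point of $Q$. At these points $C$ has odd multiplicity.

Let $\mathcal R$ be $\cO_C$ in the case of $X$ and $\omega_C$ in the case of $Y$, with the natural linearisation. At each point of $Q$, it has a generator on which $\tau$ acts by the same sign $\rho$. For $\cO_C$ we take $1$, so that $\rho=1$. For $\omega_C$ we take the residue of $dz\wedge dw/F$, so that $\rho=-1$.

Since $\cL$ is fixed, there is a perfect pairing $\varphi\colon\cL\otimes\tau^*\cL\to\mathcal R$. Applying $\tau^*$, and using $c$ and the linearisation of $\mathcal R$, we get its transpose $\varphi^t$. As $\cL$ is simple, these pairings form a one-dimensional space. So $\varphi^t=\varepsilon\varphi$ for a constant $\varepsilon$.

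Near $x\in Q$, identify $\cL$ with a fractional ideal $I$ and trivialise $\mathcal R$ by the above generator. Then $\varphi(s,\tau^*s')=k\,s\,\tau(s')$, for some $k$ with $(\cO:I)=k\,\tau(I)$. By the local description of $c$,
\[
\varphi^t(s,\tau^*s')=\rho\, b_x\,\tau\bigl(k\,s'\,\tau(s)\bigr)=\rho\, b_x\,\tau(k)\,s\,\tau(s').
\]
Therefore $\tau(k)=\varepsilon\rho\, b_x k$, and Lemma \ref{lem:local} gives $\varepsilon\rho\, b_x=1$. It follows that $b_x$ is constant on $Q$. But by Lemma \ref{lem:weights}, $b_x$ takes each of the values $\pm1$ twice on $Q$.
\end{proof}

\section{The derived equivalence}\label{sec:equiv}

We first recall Arinkin's theorem. Consider a flat projective family of integral curves with planar singularities over a smooth base $V$, with a section $s$ through the smooth locus. Let $\overline J\to V$ be its compactified Jacobian of degree zero, and trivialise the universal sheaf along $s$. On the open subset of $\overline J\times_V\overline J$ where at least one of the two sheaves $\cF_1,\cF_2$ is invertible, the Poincar\'e bundle is
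\begin{equation}\label{eq:Poincare}
\cP=\det R\Gamma(\cF_1\otimes\cF_2)\otimes\det R\Gamma(\cF_1)^{-1}\otimes\det R\Gamma(\cF_2)^{-1}\otimes\det R\Gamma(\cO).
\end{equation}

\begin{thm}[{\cite[Theorems A and C]{Ari}; for families, see also \cite[Section 3]{ADM}}]\label{thm:Ari}
The push-forward of $\cP$ to $\overline J\times_V\overline J$ is coherent, flat over both factors, and is the kernel of an autoequivalence of $\Db(\overline J)$.
\end{thm}

The degrees defining $X$ and $Y$ were chosen so that the local Poincar\'e sheaves can be replaced by a single global sheaf.

\begin{prop}\label{prop:equiv}
The Enriques manifolds $X/\langle g_X\rangle$ and $Y/\langle g_Y\rangle$ are derived equivalent.
\end{prop}
\begin{proof}
Let $j\colon W\hookrightarrow X\times_BY$ be the open set of pairs $(\cL,\cM)$ in which at least one sheaf is invertible. The tensor product of such a pair is untwisted of degree $n-1$, so we have a morphism
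\[
\mu\colon W\longrightarrow\overline J^{n-1},\qquad(\cL,\cM)\longmapsto\cL\otimes\cM .
\]
Let $\Theta\subset\overline J^{n-1}$ be the theta divisor, defined by the canonical section of $(\det R\Gamma)^{-1}$. Set
\[
\cK\coloneqq j_*\mu^*\cO(-\Theta).
\]

Take an \'etale neighbourhood $V$ of a point of $B$, small enough that $\cC_V$ has a section $s$ through the smooth locus and a twisted line bundle $\cN$ with trivial square. Identify $X_V$ and $Y_V$ with $\overline J^0_V$ by
\[
\cL\longmapsto\cF_1=\cL\otimes\cN,\qquad\cM\longmapsto\cF_2=\cM\otimes\cN\bigl(-(n-1)s\bigr).
\]
Then $\mu^*\cO(-\Theta)=\det R\Gamma\bigl(\cF_1\otimes\cF_2((n-1)s)\bigr)$. Since the universal sheaves are trivial along $s$, this differs from $\det R\Gamma(\cF_1\otimes\cF_2)$ by a line bundle on $V$. By \eqref{eq:Poincare}, the sheaf $\cK_V$ is thus the kernel of Theorem \ref{thm:Ari}, tensored with line bundles pulled back from the two factors.

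It follows that $\cK$ is coherent and flat over $X$. Its fibres $\cK_x$ are sheaves on $Y$ supported on fibres of $Y\to B$, so the Ext groups between them can be computed \'etale locally on $B$. By Theorem \ref{thm:Ari}, each $\cK_x$ is simple, and $\operatorname{Ext}^*_Y(\cK_x,\cK_{x'})=0$ for $x\neq x'$. The criterion of Bondal and Orlov shows that $\Phi_\cK\colon\Db(X)\to\Db(Y)$ is fully faithful. It is an equivalence because $X$ and $Y$ have the same dimension and trivial canonical bundles \cite[Proposition 7.1 and Corollary 7.8]{Huy}.

Finally, $g_X\times g_Y$ preserves $W$, and $\mu$ intertwines it with the involution $\cF\mapsto\tau^*(\cF^\vee\otimes\omega_C)$ of $\overline J^{n-1}$. The latter preserves $\Theta$, by relative Serre duality. Hence $(g_X\times g_Y)^*\cK\simeq\cK$, so that $\Phi_\cK\circ g_X^*\simeq g_Y^*\circ\Phi_\cK$. We conclude by Theorem \ref{thm:cover}.
\end{proof}

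\section{Counting the partners}

We now vary the period $\omega$. Many periods turn out to give the same manifold $Y(\omega)$, but different manifolds $X(\omega)$.

As $m$ is orthogonal to $U_1$, we can write $\widetilde K=U_1\oplus L$ with $L$ unimodular. Then $v_Y^\perp=\Z\delta\oplus L$. Under \eqref{eq:theta}, both $X$ and $Y$ have transcendental lattice
\[
N\coloneqq\widetilde K\cap(R\otimes\Q)=\Z\delta\oplus N_0,\qquad N_0\coloneqq\langle e_2,2f_2\rangle\oplus U_3\oplus E^+ .
\]
The lattice $N_0$ is primitive in $L$, with orthogonal complement
\[
M\coloneqq\langle(2,0,0),(0,0,1)\rangle\oplus E^-\simeq U(2)\oplus E(2).
\]
Thus $\NS(Y)=M$, and the algebraic part of $\widetilde K$ is $\Z h\oplus M$.

The form $A_{N_0}\simeq A_M$ takes values in $\Z/2\Z$, and is the split quadratic form on $(\Z/2\Z)^{10}$. It has $2^9+2^4=528$ isotropic vectors. By Witt's theorem and Lemma \ref{lem:Nik}, $\Or(N_0)$ permutes the $527$ non-zero ones transitively. We let $\Or(N_0)$ act on $R\otimes\C=N\otimes\C$, fixing $\delta$. This action preserves the set of general periods.

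\begin{lem}\label{lem:action}
The involution $g_Y$ acts as $\Id$ on $M$ and as $-\Id$ on $N$.
\end{lem}
\begin{proof}
Let $\cE$ be a universal sheaf for $Y$, twisted along $Y$ if necessary. Up to a fixed sign, $\theta(w)$ is the component of degree two of $p_{Y*}\bigl(\ch(\cE)\sqrt{\td_S}\,w^\vee\bigr)$, where $(r,x,s)^\vee=(r,-x,s)$.

The sheaf $\cM^\vee\otimes\omega_C$ is the derived dual of $\cM$ on $S$, shifted by one. Hence pulling back by $g_Y$ replaces $\ch(\cE)$ with $-\tau^*\ch(\cE)^\vee$, up to a factor from $Y$ which does not affect $\theta$ on $v_Y^\perp$. This gives
\[
g_Y^*\,\theta(r,x,s)=\theta(r,-\tau^*x,s).
\]
The lemma follows, since $\tau^*$ is $\Id$ on $R$ and $-\Id$ on $E^-$.
\end{proof}

\begin{lem}\label{lem:sameY}
For every $\gamma\in\Or(N_0)$, there is an isomorphism $Y(\omega)\simeq Y(\gamma\omega)$ commuting with the involutions.
\end{lem}
\begin{proof}
By Lemma \ref{lem:Nik} applied to $M$, the isometry $\gamma$ extends to $L$. Extend it further by the identity of $U_1$. The resulting isometry of $\widetilde K$ fixes $v_Y$ and sends $\omega$ to $\gamma\omega$. So there is a birational map $f\colon Y(\omega)\dashrightarrow Y(\gamma\omega)$.

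By \cite[Theorem 12.1]{BaM}, the ample cone of $Y$ is cut out in the positive cone by the hyperplanes $a^\perp$, where $a$ runs over the non-zero algebraic classes in $\widetilde K$ with
\[
a^2\geq-2,\qquad 0\leq a\cdot v_Y\leq v_Y^2/2 .
\]
For $a\in\Z h\oplus M$, the number $a\cdot v_Y$ is a multiple of $v_Y^2$. So such a class lies in $M$. Its square is then divisible by $4$, hence non-negative, and $a^\perp$ misses the positive cone. The ample cone is therefore the whole positive cone, and $f$ is an isomorphism.

By Lemma \ref{lem:action}, $f_*$ intertwines the actions of the involutions on $H^2$. So $f$ commutes with them, by Theorem \ref{thm:Torelli}(i).
\end{proof}

To distinguish the manifolds $X(\gamma\omega)$, we use the following invariant. The Hodge isometries of $(N,\omega)$ form a finite cyclic group, and $N\otimes\Q$ is a vector space over the corresponding cyclotomic field. Since $N$ has rank $13$, this group is $\{\pm\Id\}$.

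Let $Z$ be a projective hyper-K\"ahler manifold whose transcendental lattice is Hodge isometric to $(N,\omega)$. Orthogonal projection maps $H^2(Z,\Z)$ onto a subgroup $P(Z)\subset N^*$. It does not depend on the chosen isometry, and it is a birational invariant of $Z$. For $\xi\in A_{N_0}$, set
\[
P_\xi\coloneqq\{\,y+t\delta\mid y\in N_0^*,\ t\in y\cdot\xi+\Z\,\}\subset N^* .
\]
These groups are pairwise distinct, and $\gamma P_\xi=P_{\gamma\xi}$. Let $\xi_0\in A_{N_0}$ be the class of $f_2$; it is non-zero and isotropic.

\begin{lem}\label{lem:P}
We have $P(Y(\omega))=P_0$, and $P(X(\gamma\omega))=P_{\gamma^{-1}\xi_0}$ for every $\gamma\in\Or(N_0)$.
\end{lem}
\begin{proof}
Let $p$ be the projection to $N\otimes\Q$. Since $L$ is unimodular, $p(L)=N_0^*$. Hence $p(v_Y^\perp)=\Z\delta\oplus N_0^*=P_0$.

Let $u\in U_1$ and $l=e^{-m/2}(r,x,s)\in L$. The class $u+l$ is orthogonal to $v_X$ if and only if $u\cdot h=r(1-n)$, that is, $u\in r(1-n)f_1+\Z\delta$. From $h-\delta=(2n-2)f_1$ we get $p((1-n)f_1)=\delta/2$. So, for fixed $l$, the class $p(u)$ runs over $(r/2+\Z)\delta$. On the other hand,
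\[
p(l)\cdot f_2=\Bigl(x-\frac r2e_2\Bigr)\cdot f_2\equiv\frac r2\pmod\Z .
\]
Thus $p(v_X^\perp)=P_{\xi_0}$. It remains to apply the Hodge isometry $\gamma^{-1}\colon(N,\gamma\omega)\to(N,\omega)$.
\end{proof}

Fix a general period $\omega$. Put $Z_0\coloneqq Y(\omega)$. For each non-zero isotropic $\xi\in A_{N_0}$, choose $\gamma\in\Or(N_0)$ with $\gamma\xi=\xi_0$ and put $Z_\xi\coloneqq X(\gamma\omega)$. In both cases, let $T_\xi$ be the quotient of $Z_\xi$ by its involution.

\begin{thm}\label{thm:main}
The $528$ Enriques manifolds $T_\xi$, for $\xi\in A_{N_0}$ isotropic, are derived equivalent and pairwise non-birational.
\end{thm}
\begin{proof}
For $\xi\neq0$, Proposition \ref{prop:equiv} shows that $T_\xi$ is derived equivalent to the quotient of $Y(\gamma\omega)$. This quotient is isomorphic to $T_0$ by Lemma \ref{lem:sameY}.

A birational map $T_\xi\dashrightarrow T_{\xi'}$ lifts to the universal covers. By Lemma \ref{lem:P}, this gives $P_\xi=P(Z_\xi)=P(Z_{\xi'})=P_{\xi'}$, and so $\xi=\xi'$.
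\end{proof}

In dimension six, this list is complete.

\begin{thm}\label{thm:six}
Let $n=3$. Every Enriques manifold $T'$ of $\KKK^{[3]}$-type which is derived equivalent to $T_0$ is birational to one of the $T_\xi$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:Lambda}, we have $T'=X'/\langle g'\rangle$ with $g'$ an involution, and there is an equivariant Hodge isometry $\Lambda_{X'}\simeq\Lambda_Y$. Let $M'$ and $N'$ be the invariant and anti-invariant parts of $H'\coloneqq H^2(X',\Z)$.

Apply \eqref{eq:Lambda} to $H^2(Y,\Z)=\Z\delta\oplus L$. As $\delta$ is anti-invariant, the coefficient of $\alpha$ in an invariant vector of $\Lambda_Y$ is even. Hence the invariant part of $\Lambda_Y$ is
\[
\langle2\alpha,\beta\rangle\oplus M\simeq(U\oplus U\oplus E)(2),
\]
and its anti-invariant part is $N$. Similarly, the anti-invariant part of $\Lambda_{X'}$ is $N'$, and $M'$ is the quotient $\beta^\perp/\Z\beta$ formed in its invariant part. It follows that $N'\simeq(N,\omega)$, so that $N'$ is the transcendental lattice of $X'$. It also follows that $M'(1/2)$ is even unimodular of signature $(1,9)$, so that $M'\simeq M$.

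The groups $A_{M'}$, $A_{N'}$ and $A_{H'}$ have orders $2^{10}$, $2^{12}$ and $4$. Hence $H'/(M'\oplus N')$ has order $2^{10}$. It is therefore the graph of an anti-isometry from $A_{M'}$ onto the subgroup $P(X')/N$ of $A_N$.

This subgroup is non-degenerate and lies in $A_N[2]=A_{N_0}\oplus\langle\delta/2\rangle$, whose radical is generated by $\delta/2$. So it is the graph of a linear form on $A_{N_0}$, which means that $P(X')=P_\xi$ for some $\xi\in A_{N_0}$. Since $(\delta/2)^2=-1$, the quadratic form on this graph is
\[
y\longmapsto y^2+2\,y\cdot\xi=(y+\xi)^2-\xi^2\pmod{2\Z}.
\]
It has $528$ zeros if $\xi$ is isotropic, and $496$ otherwise. Comparing with $A_{M'}$, we see that $\xi$ is isotropic.

By Theorem \ref{thm:main}, the same description applies to $Z_\xi$. The two gluing maps have the same image $P_\xi/N$, so they differ by an isometry of $A_M$. By Lemma \ref{lem:Nik}, there is a Hodge isometry $H'\simeq H^2(Z_\xi,\Z)$. The only automorphisms of $\Z/4\Z$ are $\pm\Id$, so Theorem \ref{thm:Torelli} gives a birational map $X'\dashrightarrow Z_\xi$. Both involutions act as $\Id$ on the N\'eron--Severi lattice and as $-\Id$ on the transcendental lattice. By Theorem \ref{thm:Torelli}(i), the map commutes with them, and it descends to the quotients.
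\end{proof}

\section{Derived Torelli for Oguiso--Schr\"oer manifolds}

The manifolds $T_\xi$ have second Betti number $10$, while an Oguiso--Schr\"oer manifold of dimension $2n\geq6$ has second Betti number $11$. The additional invariant class $\delta$ allows us to recover $H^2(X,\Z)$ from $\Lambda_X$. The cancellation argument below follows the one used for surfaces in \cite{BM01}.

\begin{thm}\label{thm:OS}
Let $T$ be an Oguiso--Schr\"oer manifold of dimension $2n\geq6$, and let $T'$ be an Enriques manifold of $\KKK^{[n]}$-type. If $T$ and $T'$ are derived equivalent, they are birational.
\end{thm}
\begin{proof}
We use the notation of Proposition \ref{prop:Lambda}, and set $H\coloneqq H^2(X,\Z)$ and $H'\coloneqq H^2(X',\Z)$. As a lattice with involution, $H$ is $H^2(S_0,\Z)\oplus\Z\delta$, where $S_0$ covers an Enriques surface and $\delta$ is invariant. Its invariant part is thus
\[
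H^+\simeq M\oplus\Z\delta,\qquad M=U(2)\oplus E(2).
\]
Invariant classes are of type $(1,1)$, so $B_{\delta/2}$ is an equivariant Hodge isometry $U\oplus H\simeq\Lambda_X$, where the action on $U$ is trivial.

We claim that $\Lambda_{X'}$ splits in the same way. The involution $g$ acts trivially on the discriminant group of $\Lambda_X$, so $g'$ acts trivially on that of $\Lambda_{X'}$. If $\delta'\in H'$ is the class used in \eqref{eq:Lambda}, the latter group is generated by $\delta'/(2n-2)-\beta/2$. Hence $g'^*\delta'-\delta'=(2n-2)x$ for some $x\in H'$. The class
\[
\lambda\coloneqq\frac{\delta'+g'^*\delta'}4=\frac{\delta'}2+\frac{n-1}2\,x
\]
is invariant and, as $n$ is odd, it is congruent to $\delta'/2$ modulo $H'$. So $B_\lambda$ is an equivariant Hodge isometry $U\oplus H'\simeq\Lambda_{X'}$, as claimed.

We obtain an equivariant Hodge isometry $\phi\colon U\oplus H\to U\oplus H'$. It restricts to a Hodge isometry $\phi^-\colon H^-\to H'^-$ of the anti-invariant parts, and it induces an isometry $\overline\phi\colon A_{H^+}\to A_{H'^+}$. Let $u$ be any isometry of $A_{\Z\delta}$, extended by the identity of $A_M$. By Lemma \ref{lem:Nik}, $\overline\phi\circ u$ is induced by an isometry $\psi^+\colon H^+\to H'^+$.

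The subgroup $H/(H^+\oplus H^-)$ is contained in $A_M\oplus A_{H^-}$, where $u$ acts trivially. Hence $\psi^+\oplus\phi^-$ extends to an equivariant Hodge isometry $\psi\colon H\to H'$. As $u$ varies, $\psi$ induces every isometry from $A_H=A_{\Z\delta}$ to $A_{H'}$. By Theorem \ref{thm:Torelli}(ii), we can therefore choose $u$, and change the sign of $\psi$ if necessary, so that $\psi$ is a parallel transport operator.

Write $\psi=w\circ f_*$ as in Theorem \ref{thm:Torelli}(iii). Since $\psi$ is equivariant, we also have
\[
\psi=(g'_*\,w\,g'_*)\circ(g'\circ f\circ g)_* ,
\]
and this is another decomposition of the same kind. By uniqueness, $(g'\circ f\circ g)_*=f_*$. Theorem \ref{thm:Torelli}(i) gives $g'\circ f=f\circ g$, so $f$ descends to a birational map $T\dashrightarrow T'$.
\end{proof}

\end{document}
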